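# The ball attracts iterated intersection bodies: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fish, Nazarov, Ryabogin and Zvavitch proved that, in dimension $d\ge3$, the iterated intersection bodies of a star body close to the ball converge to the ball in the Banach–Mazur distance. We give a short proof that uses no spherical harmonics, smoothing or compactness. We show directly that two applications of the operator contract the logarithm of the distance to the ball. The key estimate follows from a tangent-line inequality and the Cauchy–Schwarz inequality. The proof also gives an explicit neighbourhood and a contraction factor independent of the dimension.

## 1. Introduction

Throughout, $d\ge3$ and $n=d-1$. We write $B$ for the Euclidean unit ball of $\mathbb R^d$ and $S$ for the unit sphere. A *star body* is a set
$$K=\{ru:\ u\in S,\ 0\le r\le\rho_K(u)\},$$
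whose radial function $\rho_K$ is Borel and lies between two positive constants. We assume no continuity, symmetry or convexity. Lutwak's *intersection body* $IK$ [Lu] is defined by
$$\rho_{IK}(u)=\operatorname{vol}_{n}(K\cap u^\perp).$$
Put
$$d_{BM}(K,L)=\inf\{b/a:\ aK\subseteq TL\subseteq bK,\ T\in GL(d)\},\qquad D(K)=\log d_{BM}(K,B).$$

**Theorem.** *There are $\delta>0$ and $\gamma\in(0,1)$, depending only on $d$, such that every star body $K$ with $D(K)<\delta$ satisfies*
$$D(I^2K)\le\gamma\,D(K).\tag{1}$$
*Consequently $D(I^mK)\le (d-1)\,\gamma^{\lfloor m/2\rfloor}D(K)$ for all $m\ge 0$, and $I^mK\to B$ in the Banach–Mazur distance.*

The convergence statement is the main theorem of [FNRZ]. As noted there, it fails in the plane.

### Previous work

The proof in [FNRZ] linearizes $I$ at the ball and obtains a contraction in $L^2$ from the eigenvalues of the spherical Radon transform. Most of the work lies in passing between $L^2$ and the uniform norm, and in controlling a linear change of variables at every step. This requires:

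- a scale of polynomial approximation classes, with product, composition and interpolation estimates;
- uniform $L^p$ bounds for spherical multipliers;
- inequalities of Jackson, Bernstein and Landau–Kolmogorov type;
- a preliminary smoothing stage.

I know of no other proof of the full theorem. Spektor [Sp] uses spherical harmonics and a centre manifold to obtain attraction, at the rate $3/(d+1)+o(1)$ per step, in a neighbourhood of the ball in the Sobolev space $H^s$, $s>(d-1)/2$. That hypothesis is stronger than Banach–Mazur closeness. Lin [Li] proves local convergence in $H^s$ for a related family of operators. Milman, Shabelman and Yehudayoff [MSY] use continuous Steiner symmetrization to prove that $I^2K=cK$ holds only for centred ellipsoids. Their theorem is global, and it concerns fixed points rather than convergence of orbits. We use none of these results.

### What is new

The proof rests on two observations.

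1. Modulo quadratic forms, the linearization of $I^2$ is a strict contraction **in the uniform norm**. This is the Lemma below. No other norm is therefore needed.
2. We compare $I^2K$ with an ellipsoid chosen **after** the two steps. We never estimate how a function changes under a change of variables, so no derivative of $\rho_K$ is needed.

Section 2 contains the whole proof. Section 3 is optional and shows that one may take
$$\delta=\frac1{20(d-1)^4},\qquad \gamma=\frac{39}{40}.$$
To my knowledge, the Lemma, the two-step inequality (1) and the explicit neighbourhood are new. I do not claim that the constants are optimal.

The idea of linearizing at the ball and absorbing the quadratic part into a linear map comes from [FNRZ]. The kernel formula (6) is classical; see [He], and [Li, Lemma 3.1] for the same derivation as ours. Subtracting a minorant from a Markov kernel is Doeblin's device. Here the minorant is a quadratic form rather than a constant.

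## 2. The proof

### 2.1. Notation and standard facts

Let $\sigma$ be the uniform probability measure on $S$. For a bounded Borel function $\varphi$ on $S$, write $\|\varphi\|=\sup_S|\varphi|$ and $\operatorname{osc}\varphi=\sup_S\varphi-\inf_S\varphi$. The definition of $d_{BM}$ says that
$$D(K)=\inf_E\ \operatorname{osc}(\log\rho_K-\log\rho_E),\tag{2}$$
where $E$ runs over the centred ellipsoids.

For $u\in S$, a map $T\in GL(d)$ sends $(T^*u)^\perp$ onto $u^\perp$ and multiplies $n$-dimensional volume there by $|\det T|/|T^*u|$. This gives the familiar identity
$$I(TK)=|\det T|\,(T^*)^{-1}IK.$$
So replacing $K$ by $TK$ changes none of the numbers $D(I^mK)$. Since $I$ preserves inclusions, maps centred ellipsoids to centred ellipsoids, and satisfies $I(tK)=t^nIK$, we also have
$$D(IK)\le nD(K).\tag{3}$$

Let $R\varphi(u)$ be the average of $\varphi$ over the great subsphere $S\cap u^\perp$. In polar coordinates, $\rho_{IK}$ is a constant multiple of $R(\rho_K^n)$. Thus, if $\rho_K=e^\varphi$, then
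$$\log\rho_{I^2K}=F(F\varphi)+\text{const},\qquad\text{where } F\varphi=\log R(e^{n\varphi}).\tag{4}$$

### 2.2. The linear estimate

**Lemma.** *There is $\lambda=\lambda_d\in[0,1)$ with the following property. For every bounded Borel function $\varphi$ on $S$, there is a quadratic form $q$ on $\mathbb R^d$ such that*
$$\|n^2R^2\varphi-q\|\le\lambda\|\varphi\|,\qquad \|q\|\le n^2\|\varphi\|.\tag{5}$$

*Proof.* For $u,v\in S$, let $\theta\in[0,\pi]$ be the angle between them, and put
$$s=s(u,v)=\sin\theta=\sqrt{1-(u\cdot v)^2}.$$

**The kernel of $R^2$.** Fix $u$. Choose $w$ uniformly in $S\cap u^\perp$, and then $v$ uniformly in $S\cap w^\perp$. Then $R^2\varphi(u)$ is the expectation of $\varphi(v)$. The law of $v$ is invariant under the orthogonal maps fixing $u$, so it is determined by the law of $\theta$.

Given $w$, the point $v$ is uniform on an $(n-1)$-dimensional sphere that contains $u$. Hence $\theta$ has density proportional to $\sin^{n-2}\theta$. Under $\sigma$, the density of $\theta$ is proportional to $\sin^{n-1}\theta$. Taking the ratio gives, for every $u\in S$,
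$$R^2\varphi(u)=\int_S\frac{c}{s(u,v)}\,\varphi(v)\,d\sigma(v),\tag{6}$$
where the constant $c$ makes the kernel $c/s$ integrate to $1$.

The moments $M_j=\int_S s^j\,d\sigma(v)$ do not depend on $u$. Put $a=\sqrt{M_2}$. The recurrence $\int_0^\pi\sin^k=\frac{k-1}{k}\int_0^\pi\sin^{k-2}$, with $k=n+1$ and $k=n$, gives
$$a^2=\frac n{n+1},\qquad c=\frac1{M_{-1}}=\frac{n-1}{nM_1}.\tag{7}$$

**A quadratic minorant.** The convex function $t\mapsto t^{-1/2}$ lies above its tangent line at $t=a^2$. Taking $t=s^2$, we get
$$\frac cs\ \ge\ p(u,v):=\frac{c\,(3a^2-s^2)}{2a^3}\ \ge\ 0.$$
The last inequality holds because $3a^2\ge2$. By (7), the mass of $p$ is
$$\int_S p(u,v)\,d\sigma(v)=\frac ca=\Big(1-\frac1{n^2}\Big)\frac a{M_1}.\tag{8}$$
Since $s$ is not almost everywhere constant, the Cauchy–Schwarz inequality gives $M_1<a$. The mass of $p$ therefore exceeds $1-1/n^2$, and so
$$\lambda:=n^2\int_S\Big(\frac cs-p\Big)d\sigma(v)=n^2\Big(1-\frac ca\Big)<1.$$

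**The form $q$.** Define
$$q(u)=n^2\int_S p(u,v)\varphi(v)\,d\sigma(v).$$
On $S$ we have $3a^2-s^2=(3a^2-1)|u|^2+(u\cdot v)^2$, so $q$ is the restriction of a quadratic form. The function $n^2R^2\varphi-q$ is the integral of $\varphi$ against the nonnegative kernel $n^2(c/s-p)$, whose mass is $\lambda$. This proves the first bound in (5). The second follows from $0\le p\le c/s$. ∎

### 2.3. Proof of the Theorem

Suppose that $D(K)<2\varepsilon$, with $\varepsilon$ small. After a linear map we may assume that $\rho_K=e^\varphi$ with $\|\varphi\|\le\varepsilon$. All $O$-terms below are uniform on $S$, with constants depending only on $d$.

Since $R$ is an averaging operator, Taylor's formula for $\exp$ and $\log$ gives
$$F\varphi=\log\big(1+nR\varphi+O(\varepsilon^2)\big)=nR\varphi+O(\varepsilon^2).$$
As $\|F\varphi\|\le n\varepsilon$, we can apply this again to get
$$F(F\varphi)=n^2R^2\varphi+O(\varepsilon^2).$$

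Take $q$ from the Lemma, so that $\|q\|\le n^2\varepsilon$. When $2n^2\varepsilon<1$, the set
$$E=\{x\in\mathbb R^d:\ |x|^2-2q(x)\le1\}$$
is a centred ellipsoid, and
$$\log\rho_E=-\tfrac12\log(1-2q)=q+O(\varepsilon^2).$$
By (2), (4) and (5),
$$D(I^2K)\le2\,\|F(F\varphi)-\log\rho_E\|\le2\lambda\varepsilon+O(\varepsilon^2).$$

Fix $\gamma\in(\lambda,1)$. There is $\delta>0$, depending only on $d$, such that this estimate applies and its right-hand side is at most $2\gamma\varepsilon$ whenever $2\varepsilon\le\delta$. If $D(K)<\delta$, letting $2\varepsilon$ decrease to $D(K)$ gives (1).

In particular $D(I^2K)<\delta$, so induction gives $D(I^{2k}K)\le\gamma^kD(K)$. By (3), $D(I^{2k+1}K)\le n\gamma^kD(K)$. ∎

## 3. Explicit constants

**Proposition.** *The Theorem holds with $\delta=1/(20n^4)$ and $\gamma=39/40$.*

*Proof.* We keep the notation of Section 2.

**The size of $\lambda$.** The recurrence used for (7) also gives $M_4=a^2(n+2)/(n+3)$. Since $a+s\le2$,
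$$2a(a-M_1)=\int_S(a-s)^2d\sigma\ \ge\ \frac14\int_S(a^2-s^2)^2d\sigma=\frac{M_4-a^4}4=\frac{a^2}{2(n+1)(n+3)}.$$
Hence
$$\frac a{M_1}-1\ \ge\ \frac{a-M_1}a\ \ge\ \frac1{4(n+1)(n+3)}.$$
By (8), and because $n\ge2$,
$$\lambda=1-(n^2-1)\Big(\frac a{M_1}-1\Big)\le1-\frac{n-1}{4(n+3)}\le\frac{19}{20}.$$

**The error in the linearization.** We use the argument of Hoeffding's lemma. Fix $u$ and let $g(t)=\log R(e^{t\varphi})(u)$. Then $g(0)=0$ and $g'(0)=R\varphi(u)$. Moreover, $g''(t)$ is the variance of $\varphi$ under a probability measure, so $0\le g''\le\|\varphi\|^2$. Therefore
$$0\le F\varphi-nR\varphi\le\tfrac12n^2\|\varphi\|^2.$$
Apply this to $\varphi$ and to $\psi=F\varphi$, where $\|\varphi\|\le\varepsilon$ and $\|\psi\|\le n\varepsilon$. Since
$$F(F\varphi)-n^2R^2\varphi=(F\psi-nR\psi)+nR(F\varphi-nR\varphi),$$
we obtain
$$0\le F(F\varphi)-n^2R^2\varphi\le\tfrac12(n^4+n^3)\varepsilon^2\le\tfrac34n^4\varepsilon^2.\tag{9}$$

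**The error in the ellipsoid.** If $n^2\varepsilon\le1/10$, then $|q|\le1/10$ on $S$. The power series of the logarithm gives
$$0\le\log\rho_E-q\le\frac{q^2}{1-2|q|}\le\tfrac54n^4\varepsilon^2.\tag{10}$$

Adding the oscillation bounds given by (5), (9) and (10), we get
$$D(I^2K)\le\operatorname{osc}\big(F(F\varphi)-\log\rho_E\big)\le2\lambda\varepsilon+2n^4\varepsilon^2.$$
Letting $2\varepsilon$ decrease to $D(K)$ yields
$$D(I^2K)\le\frac{19}{20}D(K)+\frac{n^4}2D(K)^2\qquad\text{whenever }D(K)<\frac1{5n^2}.$$
If $D(K)<1/(20n^4)$, the right-hand side is at most $\frac{39}{40}D(K)$. ∎

## 4. Two remarks

**Where $d\ge3$ is used.** The kernel $1/s$ is integrable on $S$ exactly when $d\ge3$. In the plane, $R^2$ is the identity on even functions and the Lemma is false.

**One step does not suffice.** For $t>0$ let $K=B\cup e^t(B\cap e_1^\perp)$. Then $\log\rho_K$ equals $t$ on the equator and $0$ elsewhere. The function $\log\rho_{IK}$ is constant except at $\pm e_1$, where it is larger by $nt$. Radial functions of ellipsoids are continuous, so (2) gives $D(K)=t$ and $D(IK)=nt$. Thus (3) is sharp arbitrarily close to the ball, and $I^2$ cannot be replaced by $I$ in (1).

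## References

[FNRZ] A. Fish, F. Nazarov, D. Ryabogin and A. Zvavitch, *The unit ball is an attractor of the intersection body operator*, Adv. Math. 226 (2011), 2629–2642. Preprint version: *The behavior of iterations of the intersection body operator in a small neighborhood of the unit ball*, arXiv:1003.4056.

[He] S. Helgason, *The Radon Transform*, 2nd ed., Birkhäuser, 1999.

[Li] Y. Lin, *Fixed and periodic points of bi-dual intersection operators*, arXiv:2611.23812 (2026).

[Lu] E. Lutwak, *Intersection bodies and dual mixed volumes*, Adv. Math. 71 (1988), 232–261.

[MSY] E. Milman, S. Shabelman and A. Yehudayoff, *Fixed and periodic points of the intersection body operator*, arXiv:2408.08171 (2024).

[Sp] S. Spektor, *Quantitative stability of the intersection body operator near the ball, and the dynamical origin of the two-dimensional degeneracy*, arXiv:2607.09412 (2026).
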